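\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\renewcommand{\SS}{\mathcal S}
\newcommand{\LL}{\mathcal L}
\newcommand{\R}{\mathbf R}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Non-homographic action minimizers in the planar four-body problem for all mass ratios and all admissible rotation angles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the planar four-body problem with $m_1=m_3$, $m_2=m_4$ under the structural prescribed boundary conditions (SPBC) of Ouyang and Xie. These depend on a rotation angle $\theta$ and on $\mu=m_2/m_1$. Ouyang and Xie obtained non-homographic minimizers on a parameter region located by computer. We prove that a collision-free non-homographic local minimizer exists for \emph{every} $\mu>0$ and \emph{every} $\theta\notin\frac\pi2\mathbf Z$.

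We also settle the question for global minimizers. For each $\mu$ there is a single critical value $\alpha_*(\mu)$ of $\operatorname{dist}(\theta,\pi\mathbf Z)$, and $2\pi/9<\alpha_*(\mu)<0.234\pi$. Below it all global minimizers are non-homographic, and above it the rotating rhombus is the only one. In particular, the unequal-mass variants of the star pentagon exist for all mass ratios. Their topological class contains a collision-free minimizer whenever $2\pi/3\le\theta\le4\pi/3$ and $\theta\ne\pi$. The proofs are not computer-assisted.
\end{abstract}
{\bf AMS classification number:} 70F10, 70F16, 37N05

\section{Introduction}

Identify the plane with $\mathbf C$ and fix the center of mass at the origin. The action of a path $q=(q_1,\dots,q_4)$ on $[0,T]$ is
\[
\A(q)=\int_0^T\Big(\frac12\sum_i m_i|\dot q_i|^2+\sum_{i<j}\frac{m_im_j}{|q_i-q_j|}\Big)dt .
\]
Its collision-free critical points solve Newton's equations
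\begin{equation}\label{Newton}
\ddot q_i=\sum_{j\ne i}\frac{m_j(q_j-q_i)}{|q_j-q_i|^3},\qquad 1\le i\le4 .
\end{equation}

Since the figure eight of Chenciner and Montgomery \cite{CM}, many solutions of \eqref{Newton} have been found by minimizing $\A$. For four equal masses these include the double-double orbits (Chen \cite{C0}, Kuang and Yan \cite{KY}, Meng \cite{Me}), the star pentagon family of Ouyang and Xie \cite{OX1}, and the related orbits of Yan \cite{Y}. Chen \cite{C3} constructed relative periodic four-body solutions for an open set of masses. Our starting point is \cite{OX2}, where the star pentagon family is extended to $m_1=m_3$, $m_2=m_4=\mu m_1$.

\begin{quote}
{\bf The SPBC of \cite{OX2}.} At $t=0$, bodies $1$ and $3$ lie on an axis and bodies $2$ and $4$ are mirror images in it. At $t=T$ the two pairs have exchanged these roles, and the axis has turned by $\theta$. After an isometry the axes are $\R$ and $e^{i\alpha}\R$, where
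\[
\alpha=\operatorname{dist}(\theta,\pi\mathbf Z).
\]
The boundary spaces are then
\[
\mathbf A=\{q=(\bar q_1,\bar q_4,\bar q_3,\bar q_2)\},\qquad
\mathbf B=\{q=e^{2i\alpha}(\bar q_3,\bar q_2,\bar q_1,\bar q_4)\}.
\]
Let $\PP$ be the space of $H^1$ paths with $q(0)\in\mathbf A$ and $q(T)\in\mathbf B$. Define $\tilde\A$ on $\mathbf A\times\mathbf B\cong\R^6$ as the minimum of $\A$ among paths with the given endpoints.
\end{quote}

Global minimizers of $\tilde\A$ correspond to those of $\A$ on $\PP$. Every path in $\PP$ has a unique continuous extension to $\R$ with
\begin{equation}\label{ext}
q(-t)=(\bar q_1,\bar q_4,\bar q_3,\bar q_2)(t),\qquad q(t+2T)=e^{2i\alpha}(q_3,q_4,q_1,q_2)(t).
\end{equation}
As in \cite{OX2}, we call $\theta$ \emph{admissible} if $\theta\notin\frac\pi2\mathbf Z$, that is, if $0<\alpha<\pi/2$.

The space $\PP$ contains a homographic solution, namely a rhombus that turns rigidly through the angle $\alpha-\pi/2$. We call it \emph{the rotating rhombus}; it is unique up to relabelling within the pairs. The main theorem of \cite{OX2} (Theorem 1.2 there) gives a non-homographic minimizer when $(\theta,\mu)$ lies in the set $\Omega$ where some constant-velocity path has less action than the rotating rhombus. Parts of $\Omega$ are found numerically, for instance $0.78\pi\le\theta\le1.11\pi$, $\theta\ne\pi$, when $\mu=1$. It is remarked there, without proof, that new solutions also exist outside $\Omega$. Our first theorem removes the restriction to $\Omega$ entirely.

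\begin{theorem}[All Angles and All Masses]\label{main1}
For every $\mu>0$ and every admissible $\theta$, the function $\tilde\A$ has a local minimizer whose minimizing path is collision-free and extends by \eqref{ext} to a non-homographic solution of \eqref{Newton}. This solution is periodic if $\theta/\pi$ is rational. Otherwise it is quasi-periodic and not periodic.
\end{theorem}

Let $\SS\subset\PP$ be the open set of paths for which the extended vector $q_1-q_4$ never vanishes and turns through the total angle $4\alpha$ during $[0,4T]$. For the rotating rhombus this angle is $4\alpha-2\pi$. A typical path in $\SS$ consists of two binaries revolving around each other.

\begin{theorem}[The Exact Region for Global Minimizers]\label{main2}
There is a continuous function $\alpha_*(\mu)=\alpha_*(1/\mu)$ with
\[
2\pi/9<\alpha_*(\mu)<0.234\,\pi\qquad\text{for all }\mu>0
\]
such that the following holds for admissible $\theta$.
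\begin{enumerate}
\item If $\alpha<\alpha_*(\mu)$, every global minimizer of $\A$ on $\PP$ lies in $\SS$, is collision-free and is non-homographic.
\item If $\alpha=\alpha_*(\mu)$, both the rotating rhombus and a collision-free non-homographic path in $\SS$ are global minimizers.
\item If $\alpha>\alpha_*(\mu)$, the rotating rhombus is the only global minimizer.
\end{enumerate}
\end{theorem}

Thus the transition always occurs between $40^\circ$ and $42.2^\circ$. The star pentagon angle $\theta=4\pi/5$ has $\alpha=36^\circ$, so it falls under (1) for every $\mu$. The class $\SS$ continues to carry solutions well past the transition.

\begin{theorem}[Continuation and Classification]\label{main3}
Let $\mu>0$ and $0<\alpha\le\pi/3$. Then $\A$ attains its infimum on $\SS$. Every minimizer on $\SS$ is collision-free and extends by \eqref{ext} to a non-homographic solution, different from the one constructed for Theorem \ref{main1}. The vector joining the heavier pair turns through $4\alpha-2\pi$ during $[0,4T]$. Moreover:
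\begin{enumerate}
\item If $\theta/\pi$ is irrational, the solution is quasi-periodic and not periodic.
\item If $\theta=P\pi/Q$ in lowest terms and $Q$ is even, the minimum period is $2QT$.
\item If $\theta=P\pi/Q$ in lowest terms and $Q$ is odd, the minimum period is $4QT$, and $q_1(t+2QT)=q_3(t)$, $q_2(t+2QT)=q_4(t)$.
\end{enumerate}
\end{theorem}

\begin{remark}
(1) For non-admissible $\theta$ there is no global minimizer. If $\alpha=\pi/2$, large rhombi at rest show that $\inf\A=0$. If $\alpha=0$, translating the two pairs far apart along the common axis lowers the action of any path of finite action.

(2) The solution of Theorem \ref{main1} is found in a class where the heavier pair turns the long way between its boundary positions. For large $\alpha$ it may be a parallelogram solution, with a tight binary inside and the two lighter bodies outside. Orbits of a similar kind were observed numerically by Ferrario \cite{F}.

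(3) We do not decide whether $\SS$ contains a collision-free minimizer for $\pi/3<\alpha<\pi/2$. We also do not address the linear stability conjecture of \cite{OX2}.
\end{remark}

We use the level estimate method, based on the Kepler estimates of Gordon \cite{G} and Chen \cite{C2} and on Chen's binary decomposition \cite{C1}. The additional ingredient is to divide the kinetic energy one Fourier mode at a time, in a way that depends on a winding number (Lemma \ref{compare}). The resulting bounds are uniform in the masses, and one of them is attained by the rhombus. For choreographies, Barutello and Terracini \cite{BT} showed earlier that minimizers may be rigid or non-rigid according to the speed of the rotating frame.

Section 2 treats existence, collisions and extension. Section 3 proves Theorems \ref{main2} and \ref{main3}, and Section 4 proves Theorem \ref{main1}. All decimal constants come from explicit expressions in square and cube roots, rounded in the safe direction.

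\section{Existence, absence of collisions, and extension of minimizing paths}

Rescaling mass, time and length multiplies $\A$ by a constant. Reversing time, exchanging the pairs and exchanging the axes by a reflection replaces $\mu$ by $1/\mu$ and preserves $\SS$. So we may assume
\[
m_1=m_3=\frac a2,\quad m_2=m_4=\frac b2,\quad a+b=1,\quad a\ge b,\quad T=\frac\pi2-\alpha .
\]
Throughout we write
\[
v=\frac ba,\qquad m=a+\frac b8,\qquad w=\frac\alpha T,\qquad s=1+w=\frac{\pi}{2T},\qquad \gamma=2s-1 .
\]
The parameter $w$ increases from $0$ to $\infty$ with $\alpha$. The angles $\alpha=2\pi/9$ and $\alpha=\pi/3$ correspond to $w=4/5$ and $w=2$.

Extend $q\in\PP$ by \eqref{ext}, put $\tau=st$, and define functions of $\tau$ by
\[
x=e^{it}\,\frac{q_1-q_3}2,\qquad y=e^{it}\,\frac{q_2-q_4}2,\qquad z=e^{it}\,\frac{q_1+q_3-q_2-q_4}2 .
\]
The relations \eqref{ext} say exactly that
\[
x=\sum_{n\text{ even}}x_ne^{in\tau},\qquad y=i\sum_{n\text{ even}}y_ne^{in\tau},\qquad z=\sum_{n\text{ odd}}z_ne^{in\tau},
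\]
with real coefficients. In this form $\PP$ does not depend on the parameters. Let
\[
u=x+y+z=e^{it}(q_1-q_4).
\]
Its Fourier coefficients satisfy $|u_n|^2=x_n^2+y_n^2$ for even $n$ and $|u_n|^2=z_n^2$ for odd $n$. The values of $|u|$ at $\pm\tau$ and $\pi\pm\tau$ are the four distances between bodies of different pairs. Writing $\deg$ for the winding number about $0$ on $[0,2\pi]$, we have
\[
\SS=\{u\text{ has no zero and }\deg u=1\}.
\]

Let $\av\cdot$ be the mean over $[0,2\pi]$, let $\|f\|^2=\av{|f|^2}$, and let $Df=sf'-if$. Then $\|Df\|^2=\sum(ns-1)^2|f_n|^2$, and the mean action $F=\A/T$ is
\begin{equation}\label{F}
F=\frac a2\|Dx\|^2+\frac b2\|Dy\|^2+\frac{ab}2\|Dz\|^2+\frac{a^2}8\av{|x|^{-1}}+\frac{b^2}8\av{|y|^{-1}}+ab\av{|u|^{-1}} .
\end{equation}
Since $a+b=1$, this has the binary decomposition
\begin{equation}\label{binary}
F=a^2E_{1/8}(x)+b^2E_{1/8}(y)+abE_1(u),\qquad E_c(f)=\tfrac12\|Df\|^2+c\av{|f|^{-1}} .
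\end{equation}
As $s>1$, the norm $\|Df\|$ is equivalent to the $H^1$ norm. By Fatou's lemma, $F$ is weakly lower semicontinuous. Hence every sequence with $F$ bounded has a uniformly convergent subsequence, and $F$ at the limit is at most the lower limit of its values.

We use the following form of the Kepler estimates.

\begin{lemma}[Gordon \cite{G}, Chen \cite{C2}]\label{kepler}
Let $k,c,\ell>0$ and $f\in H^1([0,\ell],\mathbf C)$. Let $\Theta$ be the absolute value of the total change of $\arg f$, with $\Theta=\infty$ if $f$ has a zero. Then
\[
\frac1\ell\int_0^\ell\Big(\frac k2|\dot f|^2+\frac c{|f|}\Big)\ge\frac32\Big(\frac{kc^2\varphi^2}{\ell^2}\Big)^{1/3}
\]
holds with $\varphi=\min\{\Theta,\pi\}$. If $|f(0)|=|f(\ell)|$ and $\Theta\ge2\pi$, it holds with $\varphi=2\pi$.
\end{lemma}

\begin{proof}
Chen's estimate covers the first assertion when $\Theta\le\pi$ or $\Theta=\infty$; it is restated in \cite[Theorem 4.1]{KY}. Gordon's theorem is the second assertion for $\Theta=2\pi$. Larger finite values of $\Theta$ reduce to these cases on multiplying $\arg f$ by a constant less than $1$. For the second assertion with $\Theta=\infty$, cut the loop $|f|$ at a zero and apply the first assertion to its two halves.
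\end{proof}

We record three consequences. If $u$ has a zero or $\deg u\ne j$, the lemma applied to $e^{-ij\tau}u$ gives
\begin{equation}\label{K1}
\frac g2\sum_n(n-j)^2|u_n|^2+\av{|u|^{-1}}\ge\frac32g^{1/3}\qquad(g>0).
\end{equation}
On $[0,4T]$ the argument of $e^{-it}u$ changes by $2\pi\deg u-4T$. Therefore
\begin{equation}\label{K2}
E_1(u)\ge\tfrac32s^{2/3}\qquad\text{if $u$ has a zero or }\deg u\notin\{0,1\}.
\end{equation}
On $[0,T]$ the argument of $e^{-it}x$ changes by $\frac\pi2\deg x-T$. Here $\deg x$ is even and $\pi-T=\gamma T$, so
\begin{equation}\label{K3}
\frac k2\|Dx\|^2+c\av{|x|^{-1}}\ge\frac32(kc^2\gamma^2)^{1/3}\qquad\text{if $x$ has a zero or }\deg x\ne0 .
\end{equation}
Jensen's inequality also gives, for any $f$,
\begin{equation}\label{K0}
\frac k2\|f\|^2+c\av{|f|^{-1}}\ge\frac32(kc^2)^{1/3},\quad\text{with equality iff }|f|\equiv(c/k)^{1/3}.
\end{equation}
In particular $E_{1/8}(x)\ge3/8$ and $E_{1/8}(y)\ge3/8$, because $|ns-1|\ge1$ for even $n$.

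Collisions between the two pairs will be excluded by level estimates. Collisions within a pair are excluded by the next lemma. Its proof is a variant of the deformation in \cite{OX2}, and needs no collision asymptotics.

\begin{lemma}[Collisions within a Pair]\label{nocoll}
If a local minimizer of $F$ on $\PP$ has finite action and $u$ has no zero, then $x$ and $y$ have no zero.
\end{lemma}

\begin{proof}
We treat $f=(q_1-q_3)/2$ on $[0,T]$; the other pair is the same. With $y$ and $z$ fixed, the action is a constant plus
\[
\int_0^T\Big(\frac a2|\dot f|^2+\frac{a^2}{8|f|}+W(t,f)\Big)dt,
\]
where $W$ is Lipschitz in $f$ near the given path.

Suppose that $f(t_0)=0$. Let $I=[t_0-\epsilon,t_0+\epsilon]\cap[0,T]$, $r=|f|$ and $\kappa^2=\int_I|\dot f|^2$. Then $r(t)\le\kappa|t-t_0|^{1/2}$ on $I$, and $0<\kappa\to0$ as $\epsilon\to0$. On each side of $t_0$, choose a unit vector $e$ with $f=re$ at the outer end of that side. Choose a unit vector $e_0$ with $e_0\cdot e\ge0$ for each side. If $t_0\in\{0,T\}$ there is only one side, and we take $e_0$ on the line prescribed for $f(t_0)$. On $I$, replace $f$ by
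\[
\tilde f(t)=r(t)e+(\epsilon-|t-t_0|)e_0 .
\]
The new path lies in $\PP$ and tends to the old one in $H^1$ as $\epsilon\to0$.

We have $|\dot r|\le|\dot f|$, and the mixed term in $|\dot{\tilde f}|^2$ integrates to $-2r(t_0\pm\epsilon)\,e\cdot e_0\le0$ on each side. So the kinetic term increases by at most $a\epsilon$. The term $W$ changes by $O(\epsilon^{3/2})$. Finally, $|\tilde f|\ge r$ on $I$, and $|\tilde f|\ge\epsilon/2$ for $|t-t_0|\le\epsilon^2$. So the singular term decreases by at least
\[
\frac{a^2}8\int_0^{\epsilon^2}\Big(\frac1{\kappa\sqrt t}-\frac2\epsilon\Big)dt=\frac{a^2}4\Big(\frac1\kappa-1\Big)\epsilon .
\]
For small $\epsilon$ the action decreases, a contradiction.
\end{proof}

\begin{lemma}[Extension]\label{extend}
A collision-free local minimizer on $\PP$ extends by \eqref{ext} to a solution of \eqref{Newton} on $\R$. If $\deg u\ne\deg x$, this solution is non-homographic. It is then periodic if $\theta/\pi$ is rational, and quasi-periodic but not periodic otherwise.
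\end{lemma}

\begin{proof}
As in \cite{OX2}, the first variation shows that the path solves \eqref{Newton}, with $\dot q(0)\perp\mathbf A$ and $\dot q(T)\perp\mathbf B$ in the mass inner product. The extension \eqref{ext} is obtained by reversing time and applying the orthogonal involutions that fix $\mathbf A$ and $\mathbf B$. It is therefore $C^1$. These involutions preserve \eqref{Newton}, so the extension is a solution.

If $\deg u\ne\deg x$, the ratio $u/x=2(q_1-q_4)/(q_1-q_3)$ is not constant, so the motion is not homographic. By \eqref{ext}, $q(t+4T)=e^{4i\alpha}q(t)$. Hence $q$ is quasi-periodic, and it is periodic if $\alpha/\pi$ is rational. Conversely, a period of $q$ is a period of $u/x$, so it is commensurable with $4T$. This forces $e^{4ik\alpha}=1$ for some $k\ge1$.
\end{proof}

\section{Existence of non-homographic solutions}

We use the constants
\[
F_0=\tfrac38(a^2+b^2),\qquad F_1=\tfrac38(a^{5/3}+b^{5/3}).
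\]
Concavity gives $a^{2/3}=(1-b)^{2/3}\le a+b/3$, and similarly for $b$. Hence
\begin{equation}\label{mass}
a^{5/3}\le a^2+\tfrac13ab,\qquad b^{5/3}\le b^2+\tfrac13ab,\qquad F_1\le F_0+\tfrac14ab .
\end{equation}

\subsection{Lower bounds and the action of the homographic solution}

\begin{lemma}\label{compare}
Let $g>0$, and assume one of the following:
\begin{itemize}
\item $j=0$, the path lies in $\SS$, and $g\le w^2$;
\item $j=1$, the path does not lie in $\SS$, $g\le(s+1)^2/4$, and $ag<1$.
\end{itemize}
Put $p_n=(ns-1)^2-bg(n-j)^2$ and $J(x)=\frac a2\sum p_nx_n^2+\frac{a^2}8\av{|x|^{-1}}$. Then
\begin{gather}
F\ge J(x)+\tfrac38b^{5/3}(1-jag)^{1/3}+\tfrac32ab\,g^{1/3},\label{cmp}\\
J(x)\ge\tfrac38a^{5/3}(1-jbg)^{1/3}.\label{cmpJ}
\end{gather}
\end{lemma}

\begin{proof}
In both cases \eqref{K1} applies. Subtract $ab$ times its left side from \eqref{F}. What remains is $J(x)$, the same expression in $y$ with $a$ and $b$ exchanged, and
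\[
\frac{ab}2\sum_{n\text{ odd}}\big[(ns-1)^2-g(n-j)^2\big]z_n^2 .
\]
This sum is nonnegative. For $j=0$ we use $|ns-1|\ge|n|w$. For $j=1$ we use $|ns-1|\ge\frac{s+1}2|n-1|$, which holds for all $n\ne0$.

Now let $n\ne0$ be even and $c\in\{a,b\}$. We claim that
\[
(ns-1)^2-cg(n-j)^2>1-jcg ,
\]
where the right side is the value of the left side at $n=0$. For $j=0$ this follows from $|ns-1|\ge|n|w+1$. For $j=1$ it follows from $(ns-1)^2-1>(n-1)^2-1\ge0$ and $cg<1$. Applying \eqref{K0} to $x$ and to $y$ completes the proof.
\end{proof}

The choices $(j,g)=(0,w^2)$ and $(j,g)=(1,1)$ give
\begin{equation}\label{low}
F\ge F_1+\tfrac32ab\,w^{2/3}\ \text{ on }\SS,\qquad F\ge F_0+\tfrac32ab\ \text{ on }\PP\setminus\SS .
\end{equation}

The rotating rhombus is the constant triple $(x,y,z)=(\pm X_0,\pm iY_0,0)$, where $(X_0,Y_0)$ minimizes
\[
\frac a2X^2+\frac b2Y^2+\frac{a^2}{8X}+\frac{b^2}{8Y}+\frac{ab}{\sqrt{X^2+Y^2}},\qquad X,Y>0 .
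\]
This function is strictly convex in $(X^2,Y^2)$. Its minimum $R$ does not depend on $w$.

\begin{lemma}\label{rhombus}
If $w\ge2/3$, then $F\ge R$ on $\PP\setminus\SS$, with equality only for the rotating rhombus.
\end{lemma}

\begin{proof}
Let $g=(X_0^2+Y_0^2)^{-3/2}$. The equations for the minimum are
\[
1-bg=\frac a{8X_0^3},\qquad 1-ag=\frac b{8Y_0^3}>\frac{bg}8 .
\]
So $ag<1$ and $g<1/m\le16/9\le(s+1)^2/4$, and Lemma \ref{compare} applies with $j=1$. By the same equations, every inequality in its proof is an equality at the rotating rhombus. The resulting lower bound is therefore $R$. The inequalities between the Fourier weights are strict for $n\ne0$. Hence equality forces $z=0$ and $x,y$ constant, and then \eqref{K0} gives $|x|=X_0$ and $|y|=Y_0$.
\end{proof}

\subsection{Action of a test path}

Let $S(w)=\inf_{\SS}F$. Consider
\[
x=X,\qquad y=iY,\qquad z=Ze^{i\tau},\qquad Z>\rho:=\sqrt{X^2+Y^2}.
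\]
This path lies in $\SS$. By Gauss's formula for the arithmetic-geometric mean,
\[
\av{|u|^{-1}}=\frac1{\operatorname{AGM}(Z+\rho,Z-\rho)}=\frac1{\operatorname{AGM}(Z,\sqrt{Z^2-\rho^2})}\le\big(Z^2(Z^2-\rho^2)\big)^{-1/4}.
\]
Choose $Z$ so that the last expression equals $w^{2/3}$. Then
\[
Z^2=\frac{\rho^2}2+\sqrt{w^{-8/3}+\frac{\rho^4}4}\le w^{-4/3}+\frac{\rho^2}2+\frac{w^{4/3}\rho^4}8 .
\]
So for all $X,Y>0$,
\begin{equation}\label{test}
S(w)\le\frac a2X^2+\frac{a^2}{8X}+\frac b2Y^2+\frac{b^2}{8Y}+ab\Big(\frac32w^{2/3}+\frac{w^2\rho^2}4+\frac{w^{10/3}\rho^4}{16}\Big).
\end{equation}
For $X=\frac12a^{1/3}$ and $Y=\frac12b^{1/3}$ we have $\rho^2\le2^{1/3}/4$, and we obtain
\begin{equation}\label{test2}
S(w)\le F_1+ab\big(\tfrac32w^{2/3}+0.095\,w^2\big)\qquad(0<w\le2).
\end{equation}

\begin{lemma}\label{star}
For $0<w\le2$ the infimum $S(w)$ is attained. Every minimizer on $\SS$ is collision-free and has $\deg x=0$.
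\end{lemma}

\begin{proof}
By \eqref{mass} and \eqref{test2}, $S(w)\le F_0+ab(\frac32w^{2/3}+0.63)$. By \eqref{binary} and \eqref{K2}, a path on which $u$ has a zero satisfies $F\ge F_0+\frac32ab\,s^{2/3}$. This is larger, since
\[
\tfrac32(s^{2/3}-w^{2/3})\ge\tfrac32(3^{2/3}-2^{2/3})>0.73 .
\]
Hence, at a uniform limit of a minimizing sequence, $u$ has no zero and so still has degree $1$. The limit is a minimizer on $\SS$. As $\SS$ is open, Lemma \ref{nocoll} shows that every such minimizer is collision-free.

Suppose that $\deg x\ne0$, and use \eqref{cmp} with $j=0$ and $g=w^2$. For even $n$ we have $|ns-1|\ge|n|\gamma/2$, so $p_n\ge(1-4bw^2/\gamma^2)(ns-1)^2$. Then \eqref{K3} gives
\[
J(x)\ge\tfrac38a^{5/3}(\gamma^2-4bw^2)^{1/3}\ge\tfrac38a^{5/3}(1+4w+2w^2)^{1/3}\ge\tfrac38a^{5/3}(1+w/2).
\]
Thus $F\ge F_1+\frac32ab\,w^{2/3}+\frac3{16}a^{5/3}w$. This contradicts \eqref{test2}, because $\frac3{16}a^{2/3}>0.11$ while $bw\le1$.
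\end{proof}

\subsection{The exact region}

\begin{lemma}\label{numbers}
For all mass ratios, $S(4/5)<R<S(w_1)$, where $w_1=(11/12)^{3/2}$.
\end{lemma}

\begin{proof}
Let $\phi(r)=\frac12r^2+\frac1r-\frac32\ge0$. For $1+kv>0$ put
\[
h_k(v)=\min_{r>0}\Big(\frac{\phi(r)}v+\frac k2r^2\Big)=\frac3{2v}\big((1+kv)^{1/3}-1\big)=\frac12\int_0^k(1+tv)^{-2/3}dt .
\]
The minimum is taken at $r=(1+kv)^{-1/3}$. The first expression shows that $h_k(v)$ is concave in $1/v$. The last shows that it is convex in $v$ when $k>0$.

We measure action by the increasing function $N(F)=\frac4{ab}(F-F_0)-6$. With $\xi=2X$ and $\eta=2Y$,
\[
\frac a2X^2+\frac{a^2}{8X}+\frac b2Y^2+\frac{b^2}{8Y}=F_0+\frac{ab}4\Big(\frac{\phi(\xi)}v+v\phi(\eta)+\frac{\xi^2+\eta^2}2\Big).
\]
The minimum of the left side is $F_1$. Also $N(R)=V(v)$, where
\[
V(v)=\min\Big\{\frac{\phi(\xi)}v+v\phi(\eta)+4\phi(\rho):\ 4\rho^2=\xi^2+\eta^2\Big\}.
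\]

\emph{Step 1: $R<S(w_1)$.} By \eqref{low}, $N(S(w_1))\ge h_1(v)+h_1(1/v)-\frac12$. For $v\le2/5$ we have
\[
h_1(v)\ge\tfrac12-\tfrac v6,\qquad h_1(1/v)\ge\tfrac32(3.5^{1/3}-1)v>0.77v .
\]
Hence $N(S(w_1))>0.6v$, while $(\xi,\eta)=(1,\sqrt3)$ gives $V\le v/\sqrt3$.

For $2/5\le v\le1$, concavity and the values at the two endpoints give
\[
h_1(v)\ge0.3898+0.0368(1/v-1),\qquad h_1(1/v)\ge0.3898-0.132(1-v).
\]
On the other hand, $(\xi,\eta)=(1.15,1.35)$ gives
\[
V\le0.2665+0.0309(1/v-1)-0.152(1-v).
\]
Again $N(S(w_1))>V$.

\emph{Step 2: $V(v)\ge0.42\min\{v,2/5\}$.} Add $0.15(4\rho^2-\xi^2-\eta^2)=0$ to the function minimized in $V$, and drop the constraint. For $2/5\le v\le1$ this gives
\[
V(v)\ge h_{-0.3}(v)+h_{-0.3}(1/v)+4h_{0.3}(1).
\]
The sum of the first two terms is a series in $v^n+v^{-n}$ with negative coefficients, so it increases with $v$. At $v=2/5$ the right side exceeds $-0.1565-0.2221+0.5483>0.168$. For $v\le2/5$, note that $V(v)/v$ is non-increasing, because $\phi\ge0$.

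\emph{Step 3: $S(4/5)<R$.} Let $w=4/5$ and $\xi^2+\eta^2\le4/3$. Then
\[
1+\frac{w^2}2+\frac{w^{10/3}\rho^2}8<1.34,\qquad 6(1-w^{2/3})>0.8293 .
\]
Taking $\xi=(1+1.34v)^{-1/3}$ in \eqref{test}, we get
\[
N(S(4/5))\le L_\eta(v):=h_{1.34}(v)+v\phi(\eta)+0.67\eta^2-0.8293 .
\]
For fixed $\eta$ this function is convex in $v$. We choose $\eta$ as in the table; in each row $\xi^2+\eta^2\le4/3$.
\[
\begin{array}{c|c|c|c}
\text{range of }v&\eta&\text{upper bounds for $L_\eta$ at the ends}&0.42\min\{v,2/5\}\text{ at the ends}\\ \hline
{[0,1/5]}&0.48&-0.004,\quad0.083&0,\quad0.084\\
{[1/5,2/5]}&0.53&0.083,\quad0.147&0.084,\quad0.168\\
{[2/5,1]}&0.70&0.146,\quad0.165&0.168,\quad0.168
\end{array}
\]
By convexity and Step 2, $L_\eta(v)<V(v)$ on each range.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
For $n\ne0$ the weight $(ns-1)^2$ increases strictly with $w$, and $(ns-1)^2/w^2$ does not increase. Hence
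\[
S(w)\le S(w')\le(w'/w)^2S(w)\qquad(w<w').
\]
The first inequality is strict when $w'\le2$, because $S(w')$ is attained at a non-constant loop. So $S$ is continuous and non-decreasing, and it is strictly increasing on $(0,2]$.

By Lemma \ref{numbers} there is exactly one $w_*$ with $S(w_*)=R$, and $4/5<w_*<w_1$. The corresponding angle $\alpha_*=\pi w_*/(2+2w_*)$ lies between $2\pi/9$ and $0.234\pi$. The coefficients in \eqref{F} are positive and continuous in the masses, so $S$ and $R$ are continuous in the masses. By strict monotonicity, so is $w_*$.

For $w\ge2/3$, the three assertions follow from Lemmas \ref{rhombus}, \ref{star} and \ref{extend}. For $w\le2/3$, \eqref{mass} and \eqref{test2} give $S(w)<F_0+1.44\,ab$. By \eqref{low} all global minimizers then lie in $\SS$, and Lemmas \ref{star} and \ref{extend} apply again.
\end{proof}

\subsection{Classification of the solutions}

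\begin{proof}[Proof of Theorem \ref{main3}]
By Lemmas \ref{star} and \ref{extend}, minimizers on $\SS$ exist and extend to non-homographic solutions with $\deg x=0$, and (1) holds. The condition $\deg x=0$ means that $q_1-q_3$ turns through $-4T=4\alpha-2\pi$. The solution constructed in Section 4 has $\deg x\ne0$, so the two are different.

The loop $u/x$ has degree $1$, so it is not a multiple cover and its minimum period in $t$ is $4T$. Hence the periods of $q$ are exactly the numbers $4kT$ with $e^{4ik\alpha}=1$. If $\theta=P\pi/Q$ in lowest terms, then $\alpha/\pi$ also has denominator $Q$, and the condition becomes $Q\mid2k$. This gives the minimum periods in (2) and (3). The last assertion follows by applying \eqref{ext} $Q$ times.
\end{proof}

\section{Other local minimizers: the whole range of angles}

We now prove Theorem \ref{main1}. The numbers $x(0)$ and $x(\pi/2)$ are real. Let
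\[
\LL=\{q\in\PP:\ x(0)\,x(\pi/2)\le0\}.
\]
This set is closed under uniform convergence, so $F$ attains its minimum $M$ on $\LL$. For a path in $\LL$, either $x$ has a zero or $\deg x\equiv2\pmod4$. Put $G=\gamma^2+bw^2$.

\begin{lemma}[Test Paths]\label{tests}
We have $M\le\min\{M_1,M_2\}$, where
\begin{align*}
M_1&=\tfrac38a^{5/3}G^{1/3}+\tfrac38b^{5/3}(1+aw^2)^{1/3}+\tfrac32ab\,w^{2/3},\\
M_2&=\tfrac38a^{5/3}(\gamma^2+v)^{1/3}+\tfrac32b\,m^{2/3}.
\end{align*}
\end{lemma}

\begin{proof}
First take $x=Xe^{2i\tau}$, $y=iY$, $z=Ze^{i\tau}$, with $Z^2=X^2+Y^2+w^{-4/3}$. Let $d$ be the square root of $Z^2-4iXY$ with positive real part, so that $\operatorname{Re}d\ge Z$. Put $C=(Z+d)/2$, $p=X/C$ and $r=iY/C$. Then $|C|\ge Z$, $C(1-pr)=d$, and
\[
u=Ce^{i\tau}(1+pe^{i\tau})(1+re^{-i\tau}).
\]
Multiplying the Fourier series of the two Poisson kernels gives
\[
\av{|u|^{-2}}=\frac{1-|pr|^2}{|d|^2(1-|p|^2)(1-|r|^2)}\le\frac1{Z^2(1-|p|^2-|r|^2)}\le\frac1{Z^2-X^2-Y^2}.
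\]
So $\av{|u|^{-1}}\le w^{2/3}$, and
\[
F\le\frac a2GX^2+\frac{a^2}{8X}+\frac b2(1+aw^2)Y^2+\frac{b^2}{8Y}+\frac32ab\,w^{2/3}.
\]
Minimizing over $X$ and $Y$ gives $M_1$.

Next take $x=Xe^{2i\tau}$, $y=iY$, $z=0$, with $Y^2=X^2+m^{2/3}$. Then $\av{|u|^{-2}}=m^{-2/3}$ and $1/Y\le m^{-1/3}$. Hence
\[
F\le\frac a2(\gamma^2+v)X^2+\frac{a^2}{8X}+\frac32b\,m^{2/3}.
\]
Minimizing over $X$ gives $M_2$.
\end{proof}

By \eqref{mass} and concavity of the cube root,
\begin{equation}\label{M1}
M_1\le\tfrac38a^2G^{1/3}+\tfrac38b^2+ab\big[\tfrac18(G^{1/3}+1+w^2)+\tfrac32w^{2/3}\big].
\end{equation}

\begin{lemma}[Collisions of the Heavier Pair]\label{heavy}
If $x$ has a zero, then $F>M$.
\end{lemma}

\begin{proof}
Completing the square, the weights in Lemma \ref{compare} take the form
\[
p_n=\Lambda(n-\omega)^2-\nu,\qquad\Lambda=s^2-bg,\qquad\nu=\frac{bg(js-1)^2}\Lambda,
\]
for some real $\omega$. The function $e^{-i\omega\tau}x$ vanishes at both ends of an interval of length $\pi$. So Poincar\'e's inequality gives $\|x\|\le\|x'-i\omega x\|$, and hence $\sum p_nx_n^2\ge(\Lambda-\nu)\|x'-i\omega x\|^2$. If $\Lambda>\nu$, Lemma \ref{kepler} with $\ell=\pi$ and $\varphi=2\pi$ yields
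\begin{equation}\label{H}
J(x)\ge\tfrac38a^{5/3}H^{1/3},\qquad H=4(\Lambda-\nu).
\end{equation}
We use $4s^2-\gamma^2=3+4w$ and $b\le\frac12$ in the four cases below.

{\bf Case 1:} the path lies in $\SS$ and $w\le1.1$. Take $j=0$ and $g=w^2$. Then $\Lambda\ge2w$ and $4\nu\le w$, so $H-G\ge3+3w-\frac52w^2\ge3$. Since $G\le10.845$,
\[
H^{1/3}-G^{1/3}\ge13.845^{1/3}-10.845^{1/3}>0.18 .
\]
By concavity and $2a\ge1$,
\[
b^{5/3}\big[(1+aw^2)^{1/3}-1\big]\le2ab^{5/3}\big[(1+w^2/2)^{1/3}-1\big]<0.18\,a^{5/3}.
\]
So \eqref{cmp} and \eqref{H} give $F>M_1$.

{\bf Case 2:} the path lies in $\SS$ and $w\ge1.1$. Take $j=0$ and $g=1.21$. Then $\Lambda>1$, so $H>4s^2-4.84>\gamma^2+v$. The tangent line at $m=9/16$ gives $m^{2/3}\le0.682+0.71(a-\frac12)$. On the other hand,
\[
\tfrac14b^{2/3}+ag^{1/3}\ge0.314b+1.065a=0.6895+0.751(a-\tfrac12).
\]
So the last two terms of \eqref{cmp} exceed $\frac32b\,m^{2/3}$, and $F>M_2$.

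{\bf Case 3:} the path does not lie in $\SS$ and $w\ge2/3$. Take $j=1$ and $g=1/m\le16/9$. The last two terms of \eqref{cmp} add up to exactly $\frac32b\,m^{2/3}$. Here $bg\le8/9$ and $\Lambda\ge w^2+2w$, so
\[
4s^2-H\le\frac{32}9\Big(1+\frac w{w+2}\Big)<2+4w .
\]
The last inequality holds at $w=2/3$, and its right side grows faster than its left side. Hence $H>\gamma^2+1$, and $F>M_2$.

{\bf Case 4:} the path does not lie in $\SS$ and $w\le2/3$. Since $|ns-1|\ge|n-1|$, \eqref{K1} gives $E_1(u)\ge3/2$. Lemma \ref{kepler} on $[0,T]$ gives $E_{1/8}(x)\ge\frac38(2s)^{2/3}$. By \eqref{binary},
\[
F\ge\tfrac38a^2(2s)^{2/3}+\tfrac38b^2+\tfrac32ab .
\]
Now $G\le17/3$ and $4s^2\ge G+3$, so $(2s)^{2/3}-G^{1/3}>0.2$. The bracket in \eqref{M1} is less than $1.55$. Therefore $F-M_1>0.075a^2-0.05ab>0$.
\end{proof}

\begin{lemma}[Collisions between the Pairs]\label{cross}
If a path lies in $\LL$ and either $u$ has a zero or $\deg u\notin\{0,1\}$, then $F>M$.
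\end{lemma}

\begin{proof}
Put $B=\frac38a^2\gamma^{2/3}+\frac38b^2$. By \eqref{binary}, \eqref{K2} and \eqref{K3},
\[
F\ge B+\tfrac32ab\,s^{2/3}.
\]

Let $w\le1.1$. Inserting $G^{1/3}\le\gamma^{2/3}+bw^2/3$ in the first term of \eqref{M1} gives
\[
M_1\le B+ab\big[\tfrac18(G^{1/3}+1+2w^2)+\tfrac32w^{2/3}\big]\le B+ab\big[0.71+\tfrac32w^{2/3}\big].
\]
Since $\frac32(s^{2/3}-w^{2/3})\ge\frac32(2.1^{2/3}-1.1^{2/3})>0.86$, we get $F>M_1$.

Let $w\ge1.1$, so that $\gamma^2>10$. By \eqref{mass},
\[
a^{5/3}(\gamma^2+v)^{1/3}\le a^{5/3}\gamma^{2/3}(1+v/30)\le\gamma^{2/3}(a^2+0.4ab).
\]
Also $\frac32m^{2/3}\le\frac12+m$, so $\frac32m^{2/3}-\frac38b\le\frac14+\frac54a\le\frac74a$. Since $\gamma^{2/3}<1.6s^{2/3}$ and $s^{2/3}>1.6$,
\[
M_2\le B+ab\,(0.24s^{2/3}+1.75)<B+\tfrac32ab\,s^{2/3}\le F .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $q$ minimize $F$ on $\LL$. By Lemma \ref{heavy}, $x$ has no zero. Hence $x(0)x(\pi/2)<0$ and $\deg x\equiv2\pmod4$. This strict inequality is an open condition that involves only the endpoints of the path. So all paths in $\PP$ whose endpoints are close to those of $q$ belong to $\LL$. It follows that $(q(0),q(T))$ is a local minimizer of $\tilde\A$, that $q$ is a corresponding minimizing path, and that $q$ is a local minimizer on $\PP$.

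By Lemma \ref{cross}, $u$ has no zero and $\deg u\in\{0,1\}$. By Lemma \ref{nocoll}, $q$ is collision-free. Finally $\deg u\ne\deg x$, so Lemma \ref{extend} gives the remaining assertions.
\end{proof}

\end{document}
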